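\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd,enumitem}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BV}{\mathsf{BV}}
\newcommand{\BVi}{\mathsf{BVi}}
\newcommand{\OBV}{\mathsf{OBV}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\aid}{\mathsf{ai}{\downarrow}}
\newcommand{\qd}{\mathsf{q}{\downarrow}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\lpar}{\mathbin{\bindnasrepma}}
\newcommand{\lseq}{\mathbin{\triangleleft}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\thn}{\mathbin{;}}
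\newcommand{\infr}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}

\begin{document}

\title[Order and Inherent Nondeterminism in Proof Search]
{Order and Inherent Nondeterminism\\ in Deep Inference Proof Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deep inference allows rules to act anywhere inside a formula, and pays for this
with a large search space. We determine how far this space can be reduced for
$\BV$, the non-commutative logic for which deep inference was introduced. We
first give a cut-free sequent calculus for $\BV$ on ordered sequents, so that no
rule needs to act inside a tensor. We then show that the interaction conditions
that prune the switch rule cannot be imposed on the seq rule. Our main theorem
says that this obstacle is inherent. In every cut-free and contraction-free
calculus for $\BV$, under every complete pruning that is stable under
identification of variables, some goals with $n$ atom occurrences have a search
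space of size $n^{\Omega(n)}$. The bound is unconditional and tight, while
$2^{O(n)}$ suffices for multiplicative linear logic. In particular, $\BV$ has no
such calculus on multisets of subformulae with boundedly many premises per rule,
whatever side conditions are allowed. The same encoding shows that no algorithm
decides $\BV$ in time $n^{o(n)}$, unless nondeterministic linear time can be
simulated in subexponential time.
\end{abstract}

\maketitle

\section*{Introduction}

An analytic calculus is useful for proof search because it limits what a search
can meet. In multiplicative linear logic ($\MLL$), a goal with $n$ atom
occurrences can have $n^{\Theta(n)}$ different pairings of its dual atoms. Yet
every sequent that arises from the goal is a set of its subformula occurrences,
and there are only $2^{O(n)}$ of these.

Deep inference \cite{Gug07} gives up this discipline and applies rules at any
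position in a formula. It provides exponentially shorter analytic proofs in
classical logic \cite{BG09}. It also provides a cut-free system for $\BV$, which
extends $\MLL$ with the mix rules and a self-dual non-commutative connective,
\emph{seq}. The price is nondeterminism, and how to control it is the first of
the open problems of the subject listed in \cite{BS25}.

Two techniques have been developed for this purpose. One is focusing
\cite{CGS11}. The other, due to Kahramano\u{g}ullar\i{} \cite{Kah06a,Kah14},
allows the switch rule only when it brings together two structures that contain
dual atoms. This \emph{interaction} condition preserves completeness for $\MLL$,
for classical logic and for $\BV$. He also proposed interaction conditions for
the seq rule of $\BV$, and left their completeness open \cite{Kah06a,Kah06b}. The
discussion in \cite{Kah14} singles out this rule as the obstacle to a general
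method.

The case of $\BV$ is the important one, because here deep inference is not
optional. Tiu proved that no system whose rules have bounded depth captures
$\BV$ \cite{Tiu06}. Retor\'e's calculus of ordered sequents \cite{Ret21} captures
it with the help of cut \cite{NS23}. Cut-free sequent calculi are known for
non-associative variants of the logic (see \cite{AS25}), and Slavnov has given a
heavily decorated one for the larger pomset logic \cite{Ret97,Sla19}. None of
this says that \emph{search} in $\BV$ must cost more than search in $\MLL$.
Indeed, both logics are NP-complete \cite{Kah08}.

We show that it must. The reason can be seen in the following derivation, given
on the left in $\BV$ and on the right in the sequent calculus that we introduce
below.
\begin{equation}\label{eq:insert}
\infr{\qd,\,\qd}
 {\infr{\sw}
   {\infr{\aid}{\sq{X;T;Y}}{\sq{X;([r,\bar r],T);Y}}}
   {\sq{X;[\bar r,(r,T)];Y}}}
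 {[\sq{X;\bar r;Y},(r,T)]}
\qquad\qquad
\infr{\ent,\,\ent}
 {\infr{\otimes}{[\bar r,r]\qquad\sq{X;T;Y}}{\sq{X;[\bar r,r\otimes T];Y}}}
 {[\sq{X;\bar r;Y},r\otimes T]}
\end{equation}
Read upwards, it consumes $r$ and $\bar r$, and records that $T$ lies between $X$
and $Y$. With $m$ components of each of the two kinds there are $m!$ possible
records, and all of them have the same atoms. The question is whether a better
calculus can avoid keeping them.

We begin with what can be avoided. Theorem~\ref{thm:obv} gives a cut-free sequent
calculus for $\BV$ with the subformula property. Its sequents are series-parallel
orders of formulae, and no rule acts inside a formula. The switch rule
disappears, and the seq rule remains as the only structural rule.
Theorem~\ref{thm:inter} shows that interaction conditions on that rule destroy
completeness, which settles the question left in \cite{Kah06a,Kah06b}.

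Our main result, Theorem~\ref{thm:main}, shows that no other calculus and no
other such pruning does essentially better. Every sound and complete calculus
that uses each atom occurrence once has search spaces of size $n^{\Omega(n)}$.
The sequents may be of any form, and the side conditions need not even be
computable. Up to the constant in the exponent, this is the cost of enumerating
all pairings. It follows that a sequent for $\BV$ has to carry
$\Omega(n\log n)$ bits, which is what an ordered sequent carries. These results
are unconditional, and concern the size of search spaces. For the running time of
arbitrary algorithms, Theorem~\ref{thm:time} gives the same bound under a
hypothesis on nondeterministic linear time.

Several of our tools come from earlier work. The completeness proof for the
sequent calculus uses the model of Atkey and Kokke \cite{AK24}, which adapts the
method of Okada \cite{Oka99}. Copar and seq were used together to simulate
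machines by Stra{\ss}burger \cite{Str03}, in the presence of exponentials. The
counting argument follows the lower bounds for monotone arithmetic circuits
\cite{JS82} and, in its use of expanders, those for decomposable circuits
\cite{BCMS14}. The division of a computation into blocks is from \cite{HPV77}.

Section~\ref{sec:bv} recalls $\BV$. Section~\ref{sec:order} treats the sequent
calculus and the interaction conditions. Section~\ref{sec:cost} contains the
lower bounds.

\section{Proof Theory of $\BV$}\label{sec:bv}

\begin{defi}
An \emph{atom} is a variable $a$ or its dual $\bar a$, where $\bar{\bar a}=a$.
\emph{Structures} are generated by
\[
R ::= \circ \mid a \mid [R,R] \mid (R,R) \mid \sq{R;R}.
\]
The three operations are called \emph{par}, \emph{copar} and \emph{seq}. All are
associative with unit $\circ$, and par and copar are commutative. The \emph{size}
of a structure is its number of atom occurrences. A \emph{context} $S\{\ \}$ is a
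structure with a hole. In $S\{\sq{U;V}\}$, every occurrence in $U$ is
\emph{before} every occurrence in $V$.
\end{defi}

\begin{defi}
System $\BV$ \cite{Gug07} has the rules \emph{atomic interaction}, \emph{switch}
and \emph{seq}:
\[
\infr{\aid}{S\{\circ\}}{S\{[a,\bar a]\}}\qquad
\infr{\sw}{S\{([R,U],T)\}}{S\{[(R,T),U]\}}\qquad
\infr{\qd}{S\{\sq{[R,U];[T,V]}\}}{S\{[\sq{R;T},\sq{U;V}]\}}\ .
\]
The structure in the hole of the conclusion is the \emph{redex}, and the one in
the hole of the premise is the \emph{contractum}. An instance is \emph{trivial}
if its premise equals its conclusion. A \emph{proof} is a chain of instances
whose top-most premise is $\circ$.
\end{defi}

\begin{rem}\label{rem:redex}
The redex of a non-trivial instance of $\sw$ or $\qd$ is a par $[X,Y]$ of two
structures different from $\circ$. Here $X=(R,T)$ and $Y=U$ for the switch, and
$X=\sq{R;T}$ and $Y=\sq{U;V}$ for the seq rule.
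\end{rem}

\begin{defi}
A \emph{link} is a pair of occurrences of dual atoms. A \emph{linking} $\ell$ of
a structure $A$ is a partition of its occurrences into links. We write $A^\ell$
for the result of giving each link its own variable, and call $\ell$
\emph{correct} if $A^\ell$ is provable. Structures of the form $A^\ell$ are
\emph{balanced}. The \emph{restriction} of a balanced structure to a set of
variables is obtained by replacing all other variables, and their duals, by
$\circ$.
\end{defi}

\begin{lem}\label{lem:erase}
A structure is provable if and only if it has a correct linking. Every
restriction of a provable balanced structure is provable.
\end{lem}

\begin{proof}
The instances of $\aid$ in a proof of $A$ determine a linking $\ell$, and
renaming the atoms accordingly gives a proof of $A^\ell$. Conversely,
substituting variables for variables in a proof of $A^\ell$ gives a proof of $A$.
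Replacing a variable and its dual by $\circ$ throughout a proof turns every
instance into an instance or an equality.
\end{proof}

We need only one way of showing that a structure is unprovable. It is a special
case of the inclusion of $\BV$ in pomset logic (see \cite{NS23}), and we give a
direct proof.

\begin{defi}
Let $k\ge1$, and let $a_1,\dots,a_k$ be atoms on distinct variables, with indices
taken modulo $k$. A \emph{cycle} is a structure $[C_1,\dots,C_k]$ in which each
$C_i$ is $\sq{a_i;\bar a_{i+1}}$ or $(a_i,\bar a_{i+1})$. We call $a_i$ the
\emph{entry} and $\bar a_{i+1}$ the \emph{exit} of $C_i$.
\end{defi}

\begin{lem}\label{lem:cycle}
A balanced structure that has a cycle as a restriction is not provable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:erase} it is enough to show that no cycle is provable. We use
induction on $k$. Take the bottom-most non-trivial instance in a proof of a
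cycle. It is not an instance of $\aid$, because no two atoms of a cycle form a
par substructure. So it has a redex $[X,Y]$ as in Remark~\ref{rem:redex}. The
only par in a cycle is the outermost one. Hence $k\geq2$, and $X$ and $Y$ consist
of disjoint non-empty sets of components.

Call a pair $C_i,C_j$ \emph{consecutive} if one lies in $X$, the other lies in
$Y$, and none of $C_{i+1},\dots,C_{j-1}$ lies in the redex. There is such a pair
with $C_i$ in $X$, and there is one with $C_i$ in $Y$. We find a consecutive pair
such that, in the premise, the entry of $C_j$ is before the exit of $C_i$ or is
joined to it by a copar. The restriction of the premise to the variables of
$a_{i+1},\dots,a_j$ is then a shorter cycle, which is a contradiction.

\begin{enumerate}[label=(\roman*)]
\item For the switch, $X=(R,T)$ with $T\neq\circ$, and the premise joins $T$ to
$Y$ by a copar. If $R=\circ$, any consecutive pair will do. Otherwise $X$ is a
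single component, and $T$ is its entry or its exit. We take a consecutive pair in
which $X$ is $C_j$ or $C_i$, respectively.
\item For the seq rule, $X=\sq{R;T}$ and $Y=\sq{U;V}$. As the instance is not
trivial, we may assume by symmetry that $R\ne\circ$ and $V\ne\circ$. Either
$R=X$, or $X$ is a single component with entry $R$. In both cases $R$ contains
all entries of $X$. Likewise $V$ contains all exits of $Y$. The premise puts $R$
before $V$, so we take a consecutive pair with $C_i$ in $Y$.\qedhere
\end{enumerate}
\end{proof}

\section{Order and Interaction}\label{sec:order}

The nondeterminism of $\BV$ comes from two rules. We show that the switch rule
can be removed, and that the seq rule resists the pruning that works for the
switch.

\subsection{Removing the Switch Rule}

\begin{defi}
\emph{Formulae} $F,G$ are built from atoms and $\circ$ by the binary connectives
$\lpar$, $\otimes$ and $\lseq$, with no equations. \emph{Ordered sequents} are
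generated by
\[
\Gamma ::= \varnothing\mid F\mid[\Gamma,\Gamma]\mid\sq{\Gamma;\Gamma}.
\]
Both constructors are associative with unit $\varnothing$, and the first is
commutative. A \emph{sequent context} $\Gamma\{\ \}$ has a hole in the place of a
formula, never inside one. We read a sequent as a structure by taking
$\varnothing,\lpar,\otimes,\lseq$ to be $\circ$, par, copar and seq. System
$\OBV$ is given in Figure~\ref{fig:obv}. Its structural rule $\ent$ is called
\emph{entropy}.
\end{defi}

\begin{figure}[t]
\[
\begin{array}{c}
\infr{\mathsf{ax}}{}{\ \varnothing\ }\qquad
\infr{\mathsf{ai}}{\Gamma\{\varnothing\}}{\Gamma\{[a,\bar a]\}}\qquad
\infr{\circ}{\Gamma\{\varnothing\}}{\Gamma\{\circ\}}\qquad
\infr{\lpar}{\Gamma\{[F,G]\}}{\Gamma\{F\lpar G\}}\qquad
\infr{\lseq}{\Gamma\{\sq{F;G}\}}{\Gamma\{F\lseq G\}}
\\[18pt]
\infr{\otimes}{[\Delta,F]\qquad\Gamma\{G\}}{\Gamma\{[\Delta,F\otimes G]\}}\qquad
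\infr{\otimes}{[\Delta,G]\qquad\Gamma\{F\}}{\Gamma\{[\Delta,F\otimes G]\}}\qquad
\infr{\ent}{\Gamma\{\sq{[\Delta_1,\Delta_3];[\Delta_2,\Delta_4]}\}}
           {\Gamma\{[\sq{\Delta_1;\Delta_2},\sq{\Delta_3;\Delta_4}]\}}
\end{array}
\]
\caption{The ordered sequent calculus $\OBV$}\label{fig:obv}
\end{figure}

\begin{rem}
The sequents and the entropy rule are those of Retor\'e \cite{Ret21}. The
essential difference is the tensor rule. One of its active formulae may lie
anywhere in the order, as in the left rules for the divisions of the Lambek
calculus. There is no conflict with Tiu's theorem \cite{Tiu06}, since the sequent
contexts have unbounded depth.
\end{rem}

\begin{thm}\label{thm:obv}
A sequent is provable in $\OBV$ if and only if it is provable in $\BV$ when read
as a structure.
\end{thm}

\begin{proof}
For soundness, only the tensor rules need an argument. Since
$\Gamma\{G\}=\Gamma\{(\circ,G)\}$ as structures, the proofs of the two premises
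combine into a proof of $\Gamma\{([F,\Delta],G)\}$. A switch gives the
conclusion.

For completeness we build the model of \cite{AK24} over $\OBV$. The point is that
it needs neither the switch rule nor any inference inside a copar.

\emph{Lower sets.} Write $\Delta\preceq\Theta$ if, for every sequent context,
provability of $\Gamma\{\Theta\}$ in $\OBV$ implies that of $\Gamma\{\Delta\}$.
This is a preorder, and both sequent constructors are monotone for it. Let $\dn$
denote downward closure. For downward closed sets $X$ and $Y$, put
\begin{align*}
X\cdot Y&=\dn\{[\Delta,\Theta]\mid\Delta\in X,\ \Theta\in Y\},&
X\multimap Y&=\{\Theta\mid[\Delta,\Theta]\in Y\text{ for all }\Delta\in X\},\\
X\thn Y&=\dn\{\sq{\Delta;\Theta}\mid\Delta\in X,\ \Theta\in Y\},&
P&=\dn\{\varnothing\}.
\end{align*}
Every sequent in $P$ is provable. Both products are monotone and associative with
unit $P$, and the first is commutative. We have $X\cdot Z\subseteq Y$ if and only
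if $Z\subseteq X\multimap Y$. Entropy gives
\begin{equation}\label{eq:ent}
(X\thn Y)\cdot(X'\thn Y')\subseteq(X\cdot X')\thn(Y\cdot Y').
\end{equation}

\emph{Pairs.} A \emph{pair} $\alpha=(\alpha^+\mid\alpha^-)$ consists of two
downward closed sets with $\alpha^+\cdot\alpha^-\subseteq P$. Let
$\alpha\le\beta$ mean that $\alpha^+\subseteq\beta^+$ and
$\beta^-\subseteq\alpha^-$. Define $I=(P\mid P)$,
$\alpha^\perp=(\alpha^-\mid\alpha^+)$, and
\begin{align*}
\alpha\otimes\beta&=\bigl(\alpha^+\cdot\beta^+\bigm|
  (\alpha^+\multimap\beta^-)\cap(\beta^+\multimap\alpha^-)\bigr),\\
\alpha\lpar\beta&=(\alpha^\perp\otimes\beta^\perp)^\perp,\qquad\qquad
\alpha\lseq\beta=(\alpha^+\thn\beta^+\mid\alpha^-\thn\beta^-).
\end{align*}
These are pairs, the last one by \eqref{eq:ent}. The three operations are
monotone and associative with unit $I$, and the first two are commutative. For
the associativity of $\otimes$, note that both bracketings of
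$\alpha\otimes\beta\otimes\gamma$ have the negative part
\[
(\alpha^+\cdot\beta^+\multimap\gamma^-)\cap
(\alpha^+\cdot\gamma^+\multimap\beta^-)\cap
(\beta^+\cdot\gamma^+\multimap\alpha^-).
\]
Unfolding the definitions also gives
\begin{equation}\label{eq:star}
\alpha\le\beta\quad\text{if and only if}\quad\alpha\otimes\beta^\perp\le I .
\end{equation}

\emph{The rules of $\BV$.} From \eqref{eq:star} we get
$I\le\alpha\lpar\alpha^\perp$ and
$(\alpha\lpar\beta)\otimes\alpha^\perp\le\beta$. Multiplying the second
inequality by $\gamma$ and using \eqref{eq:star} twice gives the switch,
$(\alpha\lpar\beta)\otimes\gamma\le\alpha\lpar(\beta\otimes\gamma)$. Since
$\lseq$ is self-dual, the seq rule amounts to
\[
(\alpha\lseq\beta)\otimes(\gamma\lseq\delta)\le
(\alpha\otimes\gamma)\lseq(\beta\otimes\delta).
\]
On positive parts this is \eqref{eq:ent}. On negative parts it follows from
\[
(\alpha^+\thn\beta^+)\cdot
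\bigl((\alpha\otimes\gamma)^-\thn(\beta\otimes\delta)^-\bigr)
\subseteq
\bigl(\alpha^+\cdot(\alpha\otimes\gamma)^-\bigr)\thn
\bigl(\beta^+\cdot(\beta\otimes\delta)^-\bigr)
\subseteq\gamma^-\thn\delta^-
\]
and from the same inclusion with $\alpha,\beta$ and $\gamma,\delta$ exchanged.

\emph{Reading back.} Interpret each atom by
$\sem a=(\dn\{\bar a\}\mid\dn\{a\})$, which is a pair by the rule $\mathsf{ai}$.
Extend this to structures, and so to formulae and sequents. If $\Gamma$ is
provable in $\BV$, then $I\le\sem\Gamma$, and hence $\sem\Gamma^-\subseteq P$. It
remains to show that $\Gamma\in\sem\Gamma^-$, by induction on $\Gamma$.

The negative parts of $I$, of $\alpha\lpar\beta$ and of $\alpha\lseq\beta$ are
$P$, $\alpha^-\cdot\beta^-$ and $\alpha^-\thn\beta^-$. So all cases except the
tensor are immediate, using the rules for $\circ$, $\lpar$ and $\lseq$. For
$F\otimes G$, let $\Delta\in\sem F^+$. Then
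$[\Delta,F]\in\sem F^+\cdot\sem F^-\subseteq P$, so $[\Delta,F]$ is provable. The
tensor rule now gives $[\Delta,F\otimes G]\preceq G\in\sem G^-$. Hence
$F\otimes G\in\sem F^+\multimap\sem G^-$. The other tensor rule gives
$F\otimes G\in\sem G^+\multimap\sem F^-$.
\end{proof}

\begin{rem}
Cut is admissible for $\OBV$. Let $\bar F$ be the De Morgan dual of $F$. If
$[\Delta,\bar F]$ and $\Gamma\{F\}$ are provable, then $\sem F\le\sem\Delta$ by
\eqref{eq:star}. So $I\le\sem{\Gamma\{\Delta\}}$, and $\Gamma\{\Delta\}$ is
provable.
\end{rem}

A \emph{schedule} of a balanced structure gives each variable a rational time,
shared by its two occurrences, so that an occurrence that is before another one
has a smaller time.

\begin{cor}\label{cor:schedule}
A balanced structure without copar is provable if and only if it has a schedule.
\end{cor}

\begin{proof}
Let $A$ have a schedule, and let $D$ be the set of occurrences of least time.
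Nothing is before a member of $D$. For any set $D$ with this property, $A$ can be
derived by $\qd$ from $\sq{A_D;A'}$, where $A_D$ is the par of the members of $D$
and $A'$ is $A$ with $D$ erased. This follows by induction on $A$. For a par we
apply the hypothesis to both sides and then $\qd$. In a seq of two non-units, $D$
lies in the left one. We now remove $A_D$ by $\aid$ and repeat with $A'$.

For the converse, use induction on a proof in $\OBV$, which contains no tensor
rule. A schedule of the premise of $\ent$ is also one of its conclusion. In the
rule $\mathsf{ai}$, everything before the hole is before everything after it, so
the new variable can be given a time in between.
\end{proof}

\subsection{Interaction Fails for the Seq Rule}

The system $\BVi$ of \cite{Kah06a,Kah06b} keeps the instances of $\qd$ with redex
$[R,T]$ and contractum $\sq{R;T}$. In all other instances it asks that the
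structures brought together contain dual atoms. The next theorem applies to every
condition of this kind.

\begin{thm}\label{thm:inter}
The structure
\[
B=\bigl[\ \sq{[a,\sq{b;c}];(d,e)}\ ,\ \sq{(\bar a,\bar b);[\sq{\bar c;\bar d},\bar e]}\ \bigr]
\]
is provable in $\BV$. In each of its proofs, the bottom-most non-trivial instance
is an instance of $\qd$ whose redex contains no dual atoms, and which does not
rewrite a redex $[R,T]$ to $\sq{R;T}$. In particular, $\BVi$ is not complete.
\end{thm}

\begin{proof}
Reading upwards, three instances of $\qd$ take $B$ to
\begin{gather*}
[\sq{[a,b];c;(d,e)},\sq{(\bar a,\bar b);[\sq{\bar c;\bar d},\bar e]}],\qquad
\sq{[a,b,(\bar a,\bar b)];[\sq{c;(d,e)},\sq{\bar c;\bar d},\bar e]},\\
\sq{[a,b,(\bar a,\bar b)];[\sq{[c,\bar c];[(d,e),\bar d]},\bar e]} .
\end{gather*}
The last structure is proved by $\sw$ and $\aid$.

The rule $\aid$ does not apply to $B$. By Remark~\ref{rem:redex}, the bottom-most
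non-trivial instance acts on one of the three pars of $B$. We use
Lemma~\ref{lem:cycle} in each case.

\begin{enumerate}[label=(\roman*)]
\item The redex is $B$. A switch joins the two components by a copar, and the
restriction to $a$ is a cycle. An instance of $\qd$ groups a prefix of one
component with a prefix of the other. The two prefixes must have the same
variables, since otherwise the restriction to a single variable is a cycle. The
prefixes of the first component have the variables $\varnothing$, $\{a,b,c\}$ or
all five. Those of the second have $\varnothing$, $\{a,b\}$ or all five. So the
instance is trivial.
\item The redex is $[a,\sq{b;c}]$. The possible contracta are $(a,\sq{b;c})$,
$\sq{a;b;c}$, $\sq{b;c;a}$, $\sq{b;[a,c]}$ and $\sq{[a,b];c}$. In the first four,
$a$ and $b$ are joined by a copar or a seq, and they form a cycle with
$(\bar a,\bar b)$. Only $\sq{[a,b];c}$ remains.
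\item The redex is $[\sq{\bar c;\bar d},\bar e]$. In the same way, the copar
$(d,e)$ leaves only the contractum $\sq{\bar c;[\bar d,\bar e]}$.
\end{enumerate}
The two remaining instances are as stated.
\end{proof}

As in Tiu's examples \cite{Tiu06}, one component of $B$ has to be rearranged
internally before the two can communicate. A different condition, or a different
calculus, might still succeed. We turn to this possibility next.

\section{The Cost of Order in Proof Search}\label{sec:cost}

\subsection{Search Spaces}

The following definition assumes nothing about the form of sequents or rules. It
asks only that atom occurrences are neither copied nor created, and that
soundness does not depend on their names.

\begin{defi}\label{def:linear}
A \emph{linear calculus} consists of sequents and rule instances.
\begin{enumerate}[label=(\roman*)]
\item A \emph{sequent} consists of a \emph{shape}, which is any object with a
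finite set of occurrences, and a labelling of these occurrences by atoms. Each
structure is represented by a sequent with the same occurrences and labels, whose
shape does not depend on the labels.
\item An \emph{instance} consists of a conclusion, finitely many premises, and a
set of links. The labelled occurrences of the conclusion are partitioned among
the premises and the links.
\item Every relabelling of an instance that keeps its links dual is an instance.
\end{enumerate}
A \emph{proof} is a finite tree of instances, and its links form a linking of its
conclusion. The calculus is \emph{sound} if every structure that it proves is
provable in $\BV$.
\end{defi}

\begin{defi}
A \emph{pruning} is a set of instances that is closed under substitution of
variables for variables. It is \emph{complete} if every structure provable in
$\BV$ has a proof built from its instances. The \emph{search space} of a goal $A$
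is the set of instances of the pruning that can be reached from $A$ by passing
from conclusions to premises. Different occurrences of an atom are kept distinct.
\end{defi}

\begin{exa}
The system $\OBV$ is a linear calculus, and so is $\BV$ with $\circ$ as an axiom.
The definition also covers hypersequent, nested, labelled and display calculi
without cut and contraction, provided that their rules split contexts. Any side
condition on shapes can be made part of the calculus. The set of all instances is
a pruning. So are the sets defined by the interaction, laziness and depth
conditions of \cite{Kah14}, because dual atoms stay dual when variables are
identified.
\end{exa}

\begin{lem}\label{lem:exact}
For a complete pruning of a sound linear calculus, the linkings of the pruned
proofs of $A$ are exactly the correct linkings of $A$.
\end{lem}

\begin{proof}
A proof of $A$ with linking $\ell$ can be relabelled into a proof of $A^\ell$ in
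the unpruned calculus. So $\ell$ is correct. If $\ell$ is correct, then $A^\ell$
has a pruned proof, whose linking can only be $\ell$. Substituting variables for
variables gives a pruned proof of $A$ with this linking.
\end{proof}

The upper bounds are elementary. They show that seq and copar are harmless
separately.

\begin{prop}\label{prop:upper}
Let $A$ have size $n$.
\begin{enumerate}[label=(\roman*)]
\item In $\BV$, the search space of $A$ has size $n^{O(n)}$, and provability can
be decided in time $n^{O(n)}$.
\item For structures without seq, and for structures without copar, there are
sound and complete linear calculi with search spaces of size $2^{O(n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Every structure that is reached is given by a binary tree with at most $n$
leaves, labelled by occurrences of $A$ and by three operations. There are
$n^{O(n)}$ of these, and an instance is determined by two of them. Provability is
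reachability in the resulting graph.

(ii) Without seq, $\BV$ proves the same formulae as $\MLL$ with the binary and
nullary mix rules \cite{Gug07}. Write $A$ as a formula without units. Every
sequent that is reached is a set of subformula occurrences, and an instance
involves at most three sequents.

Without copar, take $\circ$ as an axiom, and take the rule that removes a link
when nothing is before either of its occurrences. This is sound and complete by
Corollary~\ref{cor:schedule}. Every sequent that is reached is determined by its
set of occurrences.
\end{proof}

\subsection{Encoding Puzzles}

Both lower bounds rest on one encoding, of edge-matching puzzles on an arbitrary
graph. It is essential that the encoding has linear size.

\begin{defi}
A \emph{board} has \emph{cells} $1,\dots,m$ and a set $E$ of \emph{wires}. A wire
$e$ has a source cell $e^-$, a target cell $e^+>e^-$, and a \emph{kind}
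$\kappa(e)$. Different wires of the same kind have different sources and
different targets. A cell has an \emph{out-port} of kind $k$ if a wire of kind
$k$ leaves it, and an \emph{in-port} of kind $k$ if one enters it. Each cell $v$
has a \emph{sort} $\sigma(v)$, and cells of the same sort have the same ports.

A \emph{tile} has a sort, and assigns a colour to each port of that sort. A
\emph{connector} has a kind and a colour. A \emph{puzzle} is a board together
with a family of tiles and connectors. It has as many tiles of each sort as
cells, and as many connectors of each kind as wires.

A \emph{solution} consists of a sort-preserving bijection $\tau$ from cells to
tiles and a kind-preserving bijection $\iota$ from wires to connectors. For each
wire $e$, three colours must agree: that of $\iota(e)$, that of the out-port of
kind $\kappa(e)$ of $\tau(e^-)$, and that of the in-port of kind $\kappa(e)$ of
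$\tau(e^+)$.
\end{defi}

\begin{defi}\label{def:enc}
Take variables $x_e,y_e$ for each wire, $s_\sigma$ for each sort, $r_k$ for each
kind, and $u_{k,c},w_{k,c}$ for each kind $k$ and colour $c$. The \emph{structure
of a puzzle} is the par of the following components.
\begin{enumerate}[label=(\roman*)]
\item The \emph{clock} is $\sq{K_1;\dots;K_m}$, where
$K_v=\sq{X_v;\bar s_{\sigma(v)};Y_v}$. Here $X_v$ is the par of the $\bar x_e$
with $e^-=v$, and $Y_v$ is the par of the $\bar y_e$ with $e^+=v$.
\item Each wire $e$ gives a \emph{socket} $\sq{x_e;\bar r_{\kappa(e)};y_e}$.
\item Each connector of kind $k$ and colour $c$ gives $(r_k,[u_{k,c},w_{k,c}])$.
\item Each tile of sort $\sigma$ gives $(s_\sigma,Q)$. The par $Q$ contains
$\bar u_{k,c}$ for each out-port, and $\bar w_{k,c}$ for each in-port, of kind
$k$ and colour $c$.
\end{enumerate}
The size of this structure is $2m+10|E|$.
\end{defi}

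\begin{exa}
For two cells of different sorts, joined by one wire, the structure is
\[
[\ \sq{\bar x;\bar s_1;\bar s_2;\bar y},\ \sq{x;\bar r;y},\ (r,[u_c,w_c]),\
(s_1,\bar u_{c'}),\ (s_2,\bar w_{c''})\ ].
\]
It is provable exactly when $c=c'=c''$.
\end{exa}

A solution $(\tau,\iota)$ determines a linking $\ell(\tau,\iota)$. Besides the
only possible links on the variables $x_e$ and $y_e$, it has the following ones.
\begin{itemize}
\item $S_v$ joins the $\bar s$ in $K_v$ to the $s$ of the tile $\tau(v)$.
\item $R_e$ joins the $\bar r$ in the socket of $e$ to the $r$ of the connector
$\iota(e)$.
\item $U_e$ joins the $u$ of $\iota(e)$ to the out-port of kind $\kappa(e)$ of
$\tau(e^-)$.
\item $W_e$ joins the $w$ of $\iota(e)$ to the in-port of kind $\kappa(e)$ of
$\tau(e^+)$.
\end{itemize}

\begin{lem}\label{lem:enc}
The map $(\tau,\iota)\mapsto\ell(\tau,\iota)$ is a bijection from the solutions
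of a puzzle to the correct linkings of its structure.
\end{lem}

\begin{proof}
The links $S_v$ and $R_e$ determine $\tau$ and $\iota$, so the map is injective.

We show that $\ell(\tau,\iota)$ is correct. Apply the derivation
\eqref{eq:insert} to each link $R_e$ and each link $S_v$. This turns the socket
of $e$ into $\sq{x_e;[u,w];y_e}$, where $u$ and $w$ come from $\iota(e)$. It also
replaces the $\bar s$ in $K_v$ by the ports of $\tau(v)$. No copar is left. Give
the link on $x_e$, the link $U_e$, the link $W_e$ and the link on $y_e$ the times
\[
3e^--1,\qquad 3e^-,\qquad 3e^+,\qquad 3e^++1 .
\]
Times increase along every socket. The three parts of $K_v$ get the times $3v-1$,
$3v$ and $3v+1$, so times also increase along the clock.
Corollary~\ref{cor:schedule} now gives a proof.

Conversely, let $\ell$ be a correct linking. Its links on the variables
$s_\sigma$ and $r_k$ define bijections $\tau$ and $\iota$ that preserve sorts and
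kinds. Fix a kind $k$. For a wire $e$ of this kind, the $u$ of $\iota(e)$ is
linked to the out-port of kind $k$ of some tile $\tau(f(e))$. Different wires use
different ports. So $f$ is a bijection from the wires of kind $k$ to their
sources, and
\begin{equation}\label{eq:sum}
\textstyle\sum_e f(e)=\sum_e e^- ,
\end{equation}
where both sums run over the wires of kind $k$.

Suppose that $f(e)<e^-$. Restrict the balanced structure given by $\ell$ to four
links: the one on $x_e$, those at the $r$ and the $u$ of $\iota(e)$, and the one
at the $s$ of $\tau(f(e))$. The result is
\[
[\ \sq{x_e;\bar r},\ (r,u),\ (\bar u,s),\ \sq{\bar s;\bar x_e}\ ],
\]
which is a cycle. By Lemma~\ref{lem:cycle}, therefore, $f(e)\ge e^-$ for all $e$.
With \eqref{eq:sum}, this gives $f(e)=e^-$ for all $e$.

In the same way, the $w$ of $\iota(e)$ is linked to an in-port of some tile
$\tau(g(e))$, and $\sum_e g(e)=\sum_e e^+$. If $g(e)>e^+$, we find the cycle
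\[
[\ \sq{\bar y_e;\bar s},\ (s,\bar w),\ (w,r),\ \sq{\bar r;y_e}\ ].
\]
So $g(e)=e^+$ for all $e$. Since links join dual atoms, the colours agree. Hence
$(\tau,\iota)$ is a solution and $\ell=\ell(\tau,\iota)$.
\end{proof}

\subsection{A Lower Bound for All Linear Calculi}

We use an expander as the board. Marcus, Spielman and Srivastava \cite{MSS18}
proved that, for every $N$, there is a union of three perfect matchings between
two sets of $N$ vertices whose adjacency matrix has second largest eigenvalue at
most $2\sqrt2$. By the usual spectral estimate, a set $X$ of vertices of this
multigraph is left by at least $(3-2\sqrt2)\,|X|\,(2N-|X|)/2N$ edges. In
particular,
\begin{equation}\label{eq:exp}
\text{if }\ 2N/3\le|X|\le4N/3,\ \text{ then at least $N/14$ edges leave $X$.}
\end{equation}

Number the left vertices $1,\dots,N$ and the right vertices $N+1,\dots,2N$. Take
them as cells, of two sorts. Take the edges as wires, and the three matchings as
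kinds. Use a single colour. Let $A_N$ be the structure of this puzzle. Its size
is $n=34N$.

\begin{thm}\label{thm:main}
Let $N\ge3$. For every sound linear calculus and every complete pruning of it,
the search space of $A_N$ contains at least
\[
(N/3)^{N/462}=n^{\Omega(n)}
\]
instances.
\end{thm}

\begin{proof}
We choose one instance in every pruned proof of $A_N$, and show that each chosen
instance serves only a tiny fraction of the correct linkings. By
Lemma~\ref{lem:exact}, all correct linkings have to be served.

\emph{The correct linkings.} As there is only one colour, every choice of $\tau$
and $\iota$ is a solution. Divide the links $S_v,R_e,U_e,W_e$ into eleven
\emph{classes}: the $S_v$ by sort, and each of the $R_e$, $U_e$ and $W_e$ by
kind. Each class is a perfect matching between two fixed sets of $N$ occurrences.
For a uniformly random solution, each class is a uniformly random perfect
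matching. For $U_e$ and $W_e$, this is seen by fixing $\tau$ and varying $\iota$.
So by Lemma~\ref{lem:enc}, the fraction of correct linkings that contain $K$
given links of one class is
\begin{equation}\label{eq:frac}
\frac{(N-K)!}{N!}\le(N!)^{-K/N}\le(3/N)^K .
\end{equation}

\emph{Choosing an instance.} The \emph{weight} of a set of occurrences is the
number of its members that are atoms $\bar s_\sigma$ of the clock. The goal has
weight $2N$. Starting from the root of a proof, move to a premise of weight
greater than $4N/3$ for as long as there is one. We stop at an instance $\mu$
whose conclusion has weight greater than $4N/3$, and whose premises do not.

Call the premises and the links of $\mu$ its \emph{parts}. Each part has weight
at most $4N/3$. Some set of parts has total weight between $2N/3$ and $4N/3$.
Indeed, we take a single part of weight at least $2N/3$ if there is one, and
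otherwise we add parts until the total first reaches $2N/3$. Fix such a set for
each $\mu$. Call the occurrences in these parts \emph{inside}, and all other
occurrences of $A_N$ \emph{outside}.

\emph{Exchanging subproofs.} Let $L_\mu$ be the set of linkings of the pruned
proofs of $A_N$ that contain $\mu$. Every link of such a linking lies entirely
inside or entirely outside. Let $\ell,\ell'\in L_\mu$. In a proof for $\ell'$,
replace the subproofs of the chosen premises of $\mu$ by those from a proof for
$\ell$. The result is again a pruned proof. By Lemma~\ref{lem:exact},
\begin{equation}\label{eq:mix}
\text{the linking that agrees with $\ell$ inside and with $\ell'$ outside is correct.}
\end{equation}

\emph{Forced links.} Fix $\ell\in L_\mu$, and let $S_v,R_e,U_e,W_e$ now denote its
links. For each wire $e$, consider the two triples
\[
\{S_{e^-},\,R_e,\,U_e\}\qquad\text{and}\qquad\{S_{e^+},\,R_e,\,W_e\}.
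\]
A correct linking that contains two links of a triple also contains the third.
For the first triple, let $t$ and $p$ be the tile and the connector involved. By
Lemma~\ref{lem:enc}, its three links say that $t$ is placed on $e^-$, that $p$ is
placed on $e$, and that $p$ is placed on the wire of kind $\kappa(e)$ that leaves
the cell of $t$. Any two of these statements imply the third. The second triple
is treated in the same way.

Suppose that a triple has two links on one side and the third on the other side.
Then the third link belongs to every $\ell'\in L_\mu$. To see this, combine
$\ell$ on the side of the two links with $\ell'$ on the other side. By
\eqref{eq:mix} the result is correct, so it contains the third link, which must
come from $\ell'$. We call such a link \emph{forced}.

\emph{Counting.} Let $X$ be the set of cells $v$ such that $S_v$ is inside. Then
$2N/3\le|X|\le4N/3$. By \eqref{eq:exp}, there are at least $N/14$ wires $e$ such
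that $S_{e^-}$ and $S_{e^+}$ are on different sides. For each of them, $R_e$ is
separated from one of these two links. So one of the triples of $e$ contains a
forced link.

A link occurs in the triples of at most three wires. Hence there are at least
$N/42$ forced links, and at least $N/462$ of them are in the same class. By
\eqref{eq:frac}, the set $L_\mu$ contains at most a fraction $(3/N)^{N/462}$ of
the correct linkings. These sets cover all correct linkings, and each chosen
$\mu$ is in the search space. The bound follows.
\end{proof}

\begin{cor}\label{cor:bits}
Consider a sound and complete linear calculus for $\BV$ whose instances have
boundedly many premises and links. Then $n^{\Omega(n)}$ different sequents are
reached from $A_N$. In particular, these sequents cannot all be determined by a
set of subformula occurrences of the goal, each annotated with $o(\log n)$ bits.
\end{cor}

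\begin{proof}
Let $d$ bound the numbers of premises and of links. If $D$ sequents are reached,
the search space has at most $(D+1)^{d+1}(n^2+1)^d$ instances. So
$D=n^{\Omega(n)}$ by Theorem~\ref{thm:main}. The goal is a formula without units,
and has fewer than $2n$ subformula occurrences. Annotated sets of these give only
$2^{o(n\log n)}$ sequents.
\end{proof}

\begin{rem}
Tiu's theorem bounds the depth of the rules, and says nothing about rules that
inspect or split formulae at unbounded depth. Corollary~\ref{cor:bits} allows
such rules, and bounds the information in a sequent instead. For example, it
excludes every such calculus whose premises are obtained from the goal by erasing
atoms. An ordered sequent of subformulae is described by $O(n\log n)$ bits, so
$\OBV$ is optimal in this respect.
\end{rem}

\subsection{A Lower Bound for All Algorithms}

Theorem~\ref{thm:main} measures a search space. An algorithm might avoid visiting
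all of it, might exploit symmetries between occurrences, or might not search for
a proof at all. The next theorem covers these possibilities.

\begin{thm}\label{thm:time}
Suppose that provability in $\BV$ of structures of size $n$ can be decided in
time $n^{o(n)}$. Then every language that is accepted by a nondeterministic
multitape Turing machine in time $O(L)$, on inputs of length $L$, can be decided
deterministically in time $2^{o(L)}$.
\end{thm}

\begin{proof}
Let $M$ have $h$ tapes and run in time $cL$. We may assume that the tapes are
infinite in both directions, that the heads start on square $0$, and that $M$
idles once it has accepted. Let $b=\lfloor\delta\log_2L\rfloor$, for a small
constant $\delta>0$, and let $p=\lceil cL/b\rceil$. Divide time into $p$
\emph{periods} of $b$ steps. Divide each tape into \emph{blocks}, where block $j$
consists of the squares $jb,\dots,jb+b-1$.

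\emph{Itineraries.} During one period, a head stays within two adjacent blocks.
An \emph{itinerary} gives a number $j(t,i)$ for each period $t$ and tape $i$,
with $j(1,i)\in\{-1,0\}$ and $|j(t+1,i)-j(t,i)|\le1$. Its \emph{window} for $t$
and $i$ consists of the blocks $j(t,i)$ and $j(t,i)+1$. Every run stays within
the windows of some itinerary. There are at most $3^{hp}=2^{o(L)}$ itineraries.

\emph{The board.} Fix an itinerary, and call a block \emph{used} if it lies in
some window. The cells are, in this order, a start cell for each used block, a
cell for each period, and an end cell for each used block.

For a used block $j$ of tape $i$, lay a chain of wires of kind $(i,j\bmod2)$. It
runs from the start cell of the block, through the periods whose window contains
the block, to its end cell. Join consecutive periods by wires of one further
kind, the control wires. The two blocks of a window have different parities, so
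this is a board. It has $O(p)$ cells and wires.

The sort of a start cell records its kind of wire and the initial contents of its
block. The sort of an end cell records its kind of wire. The sort of period $t$
records whether $t=1$, whether $t=p$, the parities of the $j(t,i)$ and, for
$t<p$, the differences $j(t+1,i)-j(t,i)$.

\emph{Legal tiles.} The colour of a block wire is a word of $b$ tape symbols. The
colour of a control wire is a state together with the head positions modulo $2b$.
Such a residue determines one square of a window.

A tile for a start cell is \emph{legal} if it carries the initial contents of the
block. Every tile for an end cell is legal. A tile for period $t$ is legal if $M$
can pass from its incoming colours to its outgoing colours in $b$ steps, with the
heads staying in the windows. For $t=1$, the machine starts with its initial
state and head positions. For $t<p$, the heads must finish inside the next
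windows. For $t=p$, the final state must be accepting. Legality depends only on
the sort and the colours.

By construction, $M$ has an accepting run within the windows if and only if legal
tiles can be placed on the board with matching colours.

\emph{The algorithm.} There are $2^{O(b)}$ different legal tiles and connectors,
and they can be listed in time polynomial in $L$. For small $\delta$ and large
$L$, their number is at most $\sqrt L$. A family of tiles and connectors is
determined by the number of copies of each. So each board has at most
$O(p)^{\sqrt L}=2^{o(L)}$ puzzles with legal tiles.

For every itinerary and every such puzzle, we test whether the structure of the
puzzle is provable. By Lemmas~\ref{lem:erase} and~\ref{lem:enc}, some test
succeeds if and only if $M$ accepts. Each structure has size
$n=O(p)=O(L/\log L)$. So each test takes time $2^{o(n\log n)}=2^{o(L)}$, and the
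total time is $2^{o(L)}$.
\end{proof}

\begin{rem}
The second half of the proof of Lemma~\ref{lem:enc} uses only that no restriction
is a cycle. A cycle also violates the correctness criterion of pomset logic,
while every correct linking of $\BV$ satisfies it \cite{Ret97,NS23}. The two
logics therefore have the same correct linkings on the structures of puzzles.
Hence Theorems~\ref{thm:main} and~\ref{thm:time} also hold for pomset logic.
\end{rem}

\section{Discussion}

We have separated the avoidable nondeterminism of $\BV$ from the inherent one.
Deep applications of the switch rule are avoidable, and $\OBV$ makes none. The
order that the seq rule builds is not. It cannot be guided by interaction alone,
and every linear calculus has to store as much information as it contains. So the
programme of \cite{Kah14} meets a limit at the logic that motivated deep
inference. Pruning can still lower the constant in the exponent, and it can help
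on particular goals. It cannot bring the search space down to that of the sequent
calculus for $\MLL$.

The lower bounds have limits of their own. Theorem~\ref{thm:main} does not cover
calculi with cut, rules that copy an occurrence into two premises, or the
identification of sequents that differ only by a permutation of equal atoms.
Theorem~\ref{thm:time} covers all of these as methods of decision, but it is
conditional. We do not know whether its hypothesis, that nondeterministic linear
time requires exponential time, follows from the exponential time hypothesis. The
difficulty is that a structure of size $n$ is described by $O(n\log n)$ bits, so
that our bound is exponential in the length of the input. The exponential time
hypothesis is not known to give bounds of this strength.

Two questions seem worth pursuing. The first concerns certificates. Our results
show that about $n\log n$ bits per sequent are necessary and sufficient, but a
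proof passes through many sequents. We do not know whether every provable
structure has a certificate of $O(n\log n)$ bits that can be checked in
polynomial time. The second concerns larger logics. The model of \cite{AK24}
extends to the additives and the exponentials, and we expect that $\OBV$ does
too. This would give provers for those logics in which all deep inference is
confined to the order on the sequent.

\begin{thebibliography}{99}

\bibitem{AS25}
M.~Acclavio and L.~Stra{\ss}burger.
Intuitionistic BV (extended version). arXiv:2505.13284, 2025.

\bibitem{AK24}
R.~Atkey and W.~Kokke.
A semantic proof of generalised cut elimination for deep inference.
In \emph{MFPS 2024}, Electronic Notes in Theoretical Informatics and Computer
Science~4, 2024. arXiv:2404.06233.

\bibitem{BS25}
V.~Barrett and L.~Stra{\ss}burger.
A gentle introduction to deep inference. Lecture 12: Open problems.
Course notes, ESSLLI 2025.

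\bibitem{BCMS14}
S.~Bova, F.~Capelli, S.~Mengel and F.~Slivovsky.
A strongly exponential separation of DNNFs from CNF formulas.
arXiv:1411.1995, 2014.

\bibitem{BG09}
P.~Bruscoli and A.~Guglielmi.
On the proof complexity of deep inference.
\emph{ACM Transactions on Computational Logic}, 10(2), 2009.

\bibitem{CGS11}
K.~Chaudhuri, N.~Guenot and L.~Stra{\ss}burger.
The focused calculus of structures.
In \emph{CSL 2011}, LIPIcs~12, pages 159--173, 2011.

\bibitem{Gug07}
A.~Guglielmi.
A system of interaction and structure.
\emph{ACM Transactions on Computational Logic}, 8(1), 2007.

\bibitem{HPV77}
J.~Hopcroft, W.~Paul and L.~Valiant.
On time versus space.
\emph{Journal of the ACM}, 24(2):332--337, 1977.

\bibitem{JS82}
M.~Jerrum and M.~Snir.
Some exact complexity results for straight-line computations over semirings.
\emph{Journal of the ACM}, 29(3):874--897, 1982.

\bibitem{Kah06a}
O.~Kahramano\u{g}ullar\i.
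Reducing nondeterminism in the calculus of structures.
In \emph{LPAR 2006}, LNCS~4246, pages 272--286, 2006.

\bibitem{Kah06b}
O.~Kahramano\u{g}ullar\i.
\emph{Nondeterminism and Language Design in Deep Inference}.
PhD thesis, TU Dresden, 2006.

\bibitem{Kah08}
O.~Kahramano\u{g}ullar\i.
System BV is NP-complete.
\emph{Annals of Pure and Applied Logic}, 152(1--3):107--121, 2008.

\bibitem{Kah14}
O.~Kahramano\u{g}ullar\i.
Interaction and depth against nondeterminism in proof search.
\emph{Logical Methods in Computer Science}, 10(2:5), 2014.

\bibitem{MSS18}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava.
Interlacing families IV: Bipartite Ramanujan graphs of all sizes.
\emph{SIAM Journal on Computing}, 47(6), 2018. arXiv:1505.08010.

\bibitem{NS23}
L.~T.~D.~Nguy\~{\^e}n and L.~Stra{\ss}burger.
A system of interaction and structure III: The complexity of BV and pomset logic.
\emph{Logical Methods in Computer Science}, 19(4:25), 2023.

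\bibitem{Oka99}
M.~Okada.
Phase semantic cut-elimination and normalization proofs of first- and
higher-order linear logic.
\emph{Theoretical Computer Science}, 227:333--396, 1999.

\bibitem{Ret97}
C.~Retor\'e.
Pomset logic: A non-commutative extension of classical linear logic.
In \emph{TLCA 1997}, LNCS~1210, pages 300--318, 1997.

\bibitem{Ret21}
C.~Retor\'e.
Pomset logic: The other approach to noncommutativity in logic.
In \emph{Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics}.
Springer, 2021. arXiv:2001.02155.

\bibitem{Sla19}
S.~Slavnov.
On noncommutative extensions of linear logic.
\emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{Str03}
L.~Stra{\ss}burger.
System NEL is undecidable.
In \emph{WoLLIC 2003}, Electronic Notes in Theoretical Computer Science~84, 2003.

\bibitem{Tiu06}
A.~Tiu.
A system of interaction and structure II: The need for deep inference.
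\emph{Logical Methods in Computer Science}, 2(2:4), 2006.

\end{thebibliography}

\end{document}
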